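\documentclass[12pt]{amsart}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}

\newcommand{\Z}{\mathbb{Z}}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\title{A Short Proof that Special Alternating Knots are Band Prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Boninger and Greene that every band sum decomposition of a special alternating knot is trivial. Apart from Gabai's theorem on the genus of a band sum, which both earlier proofs also use, it needs only textbook facts. An Euler characteristic count shows that the exterior of Gabai's Seifert surface is a handlebody, and one relation in its fundamental group forces the band to be trivial.
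\end{abstract}

\maketitle

\section{Introduction}

A knot $K \subset S^3$ is \emph{special alternating} if it has an alternating diagram in which one of the two chessboard surfaces is orientable.

Let $K_0 \sqcup K_1 \subset S^3$ be a split link of two knots, and let $b : I \times I \to S^3$ be an embedding with $b^{-1}(K_i) = I \times \{i\}$ for $i = 0,1$. We also write $b$ for its image. Exchanging the ends $b(I \times \partial I)$ of this band for its sides $b(\partial I \times I)$ turns the link into a knot, the \emph{band sum} $K_0 \#_b K_1$. The band sum is \emph{trivial} if some sphere separating $K_0$ from $K_1$ meets $b$ exactly in the co-core $b(I \times \{1/2\})$. A knot is \emph{band prime} if all of its expressions as a band sum are trivial.

This note gives a new proof of the following result.

\begin{thm}[Boninger--Greene \cite{bg24}]\label{thm:main}
Every special alternating knot is band prime.
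\end{thm}

The theorem arose from the study of ribbon concordance \cite{gor81}. A band sum is ribbon concordant to the corresponding connected sum \cite{miy98}, and Boninger and Greene conjectured that special alternating knots are minimal under ribbon concordance.

We know of two earlier proofs. Both depend on the following theorem, as does ours. Here $g$ denotes the Seifert genus.

\begin{thm}[{Gabai \cite[Theorem 1]{gab87}; see also \cite[8.4, 8.5]{sch89}}]\label{thm:gabai}
If $K = K_0 \#_b K_1$, then $g(K) \geq g(K_0) + g(K_1)$. If equality holds, then $K_0$ and $K_1$ have disjoint minimal genus Seifert surfaces $S_0$ and $S_1$ which meet $b$ only in its ends. In that case $S_0 \cup b \cup S_1$ is a minimal genus Seifert surface for $K$.
\end{thm}

Equality does not force the band sum to be trivial \cite[Section 4.1]{bm17}, so the task is to bring the diagram to bear on Gabai's surface. The original proof first reduces to prime knots, using theorems of Eudave-Mu\~noz \cite{em92}, Miyazaki \cite{miy20}, and Menasco \cite{men84}. It then applies Hirasawa and Sakuma's classification of minimal genus Seifert surfaces \cite{hs97} and a decomposition theorem for lattices of flows \cite{bhn97}. The second proof, due to Boninger \cite{bon25}, covers all positive knots. It combines results of Miyazaki \cite{miy98,miy20}, Rudolph \cite{rud93,rud99}, and Zemke \cite{zem19} with Ozawa's theorem that incompressible Seifert surfaces of positive knots have handlebody exteriors \cite{oza02}. It concludes with an analysis of boundary compressions of planar surfaces in a handlebody.

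We keep Boninger's plan of showing that the exterior of Gabai's surface is a handlebody and deducing that the band is trivial. We prove both steps directly, and we use none of the results in the preceding paragraph. Besides Theorem \ref{thm:gabai} and basic properties of chessboard surfaces, we need four classical facts:
\begin{itemize}
\item the signature and smooth $4$-genus of a knot satisfy $|\sigma(K)| \leq 2g_4(K)$ \cite{mur65};
\item the lower central series of a free group has trivial intersection \cite[Chapter 5]{mks};
\item a simple closed curve in the boundary of a $3$-manifold which is null-homotopic in the manifold bounds a properly embedded disk (Dehn's lemma \cite{pap57}); and
\item a smooth sphere in $S^3$ bounds a ball on each side (Alexander's theorem).
\end{itemize}

The statement of the first step, Lemma \ref{lem:handlebody}, is known: it follows from \cite{oza02}, or from the classification in \cite{hs97} (see also \cite{ban11,gre17}). The idea of intersecting a Seifert surface with the other chessboard surface and counting Euler characteristic comes from the characterizations of alternating knots by Greene \cite{gre17} and Howie \cite{how17}. Our argument is shorter because it only has to find disks, and does not reconstruct a diagram. In the second step, Lemma \ref{lem:band}, a single relation in a free group replaces the study of boundary compressions. This use of the lower central series is modeled on arguments of Stallings \cite{sta65} and Gordon \cite{gor81}.

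\subsection*{Outline}
Section \ref{sec:proof} proves the two lemmas, deduces Theorem \ref{thm:main}, and closes with two remarks on the scope of the argument.

\section{Proof of the Main Theorem}\label{sec:proof}

Fix a special alternating diagram of a knot $K$, with $c$ crossings. Let $B$ be an orientable chessboard surface and $W$ the other chessboard surface. Both are connected, and we regard them as properly embedded in the exterior $E$ of $K$. We recall three standard properties.
\begin{enumerate}
\item[(a)] $\chi(B) + \chi(W) = 2 - c$. Indeed, the diagram has $c+2$ regions, and each surface has $c$ bands.
\item[(b)] The curves $\partial B$ and $\partial W$ each run once along $K$, and they cross each time $K$ passes through a crossing of the diagram. Since the diagram alternates, these $2c$ intersection points all have the same sign on $\partial E$ (see \cite[Section 2]{how17}).
\item[(c)] $|\sigma(K)| = 2g(B)$. Indeed, the $c$ half-twisted bands of $B$ all have the same handedness. Up to sign, the symmetrized Seifert form is therefore the dot product of $\Z^c$ restricted to the cycles of the Tait graph, and this form is definite (see \cite{gl78}).
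\end{enumerate}

The \emph{exterior} of a Seifert surface is the complement in $S^3$ of an open regular neighborhood of the surface. Note that a minimal genus Seifert surface is incompressible.

\begin{lemma}\label{lem:handlebody}
The exterior of any minimal genus Seifert surface $S$ for a special alternating knot $K$ is a handlebody.
\end{lemma}

\begin{proof}
Let $g$ be the genus of $S$. If $g = 0$, then the exterior is a ball, so assume $g > 0$, and hence $c > 0$. Isotope $S$ in $E$ so that $\partial S = \partial B$ and $S$ is transverse to $W$. By (b), $S \cap W$ consists of $c$ arcs and possibly some circles. Cutting $E$ along $S$ gives the exterior $H$ of $S$. Its boundary has genus $2g$, and it is the union of two copies $S^+, S^-$ of $S$ and an annulus $A$.

Cut $W$ along the $c$ arcs, ignoring the circles, and call the result $W'$. Its boundary is a collection $C$ of disjoint simple closed curves on $\partial H$. By (a) and the minimality of $g$,
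\[
\chi(W') = \chi(W) + c = 2 - \chi(B) \geq 2 - \chi(S) = 2g+1.
\]
No component of $W'$ is closed, so at least $2g+1$ of its components are disks.

We claim that $\partial H - C$ has at most two components. Label the points of $\partial S \cap \partial W$ as $x_i$, $i \in \Z/2c$, in order along $\partial S$. Let $e_i \subset \partial S$ be the open segment from $x_i$ to $x_{i+1}$, and write $x_i^\pm, e_i^\pm$ for the copies in $S^\pm$. Write $\sim$ for the relation of lying in the same component of $\partial H - C$. By (b), after swapping the names of $S^+$ and $S^-$ if necessary, $C$ crosses $A$ in arcs from $x_i^+$ to $x_{i+1}^-$. The quadrilaterals between these arcs show that
\[
e_i^+ \sim e_{i+1}^- \quad \text{for all } i.
\]
Now fix $i$, and let $x_j$ be the other endpoint of the arc of $S \cap W$ at $x_i$. Because $S$ is orientable, one side of this arc leads from $e_{j-1}$ to $e_i$, and the other leads from $e_{i-1}$ to $e_j$. Follow the first side in $S^+$ and the second in $S^-$ to obtain
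\[
e_i^+ \sim e_{j-1}^+ \sim e_j^- \sim e_{i-1}^- \sim e_{i-2}^+.
\]
Every component of $\partial H - C$ meets $\partial A$, so it contains some $e_k^+$. By the last display, the component of $e_k^+$ depends only on the parity of $k$. This proves the claim.

Choose $2g+1$ disk components of $W'$. By the claim, their boundaries cut $\partial H$ into at most two pieces. Discard one disk, choosing one whose boundary is adjacent to both pieces if there are two. This leaves $2g$ disjoint disks whose boundaries together do not separate $\partial H$.

The interiors of these disks may still meet $S$ in circles, which we remove in the usual way. A circle innermost on one of the disks bounds a disk in $S$, by incompressibility. Pass to an innermost subdisk $\delta \subset S$ of the latter, and replace the subdisk of $W'$ bounded by $\partial \delta$ with a parallel copy of $\delta$. This lowers the number of circles, keeps the disks embedded and disjoint, and does not move their boundaries. By repeating, we obtain $2g$ disjoint disks properly embedded in $H$. Cutting $H$ along them leaves a submanifold of $S^3$ bounded by a single sphere, which is a ball. Hence $H$ is a handlebody.
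\end{proof}

The second lemma applies to an arbitrary band sum.

\begin{lemma}\label{lem:band}
Let $S = S_0 \cup b \cup S_1$ be a Seifert surface for $K_0 \#_b K_1$ as in Theorem \ref{thm:gabai}, and let $H$ be its exterior. If $\pi_1(H)$ is free, then the band sum is trivial.
\end{lemma}

\begin{proof}
As in \cite{miy20}, choose a sphere $F$ separating $K_0$ from $K_1$ which meets $S_0 \cup S_1$ transversely in as few circles as possible. If there were any circles, then one innermost on $F$ would bound a disk in some $S_i$, by incompressibility. Surgering $F$ along an innermost subdisk of that disk would give two spheres with fewer circles, one of them separating $K_0$ from $K_1$. Thus $F$ misses $S_0 \cup S_1$.

A regular neighborhood of $S$ consists of neighborhoods of $S_0$ and $S_1$ joined by a $1$-handle along $b$. Let $\Delta$ be a meridian disk of this handle with $\Delta \cap S = b(I \times \{1/2\})$, and put $s = \partial \Delta \subset \partial H$. After making $F$ transverse to the core of $b$ and narrowing the band by an isotopy, we may assume that $F$ meets the neighborhood of $S$ in $n$ disks parallel to $\Delta$. Let $\epsilon_1, \dots, \epsilon_n \in \{\pm 1\}$ be the signs with which the core crosses them. The core runs from one side of $F$ to the other, so $\sum \epsilon_i = \pm 1$.

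The surface $F \cap H$ is a sphere with $n$ holes, and its oriented boundary curves are freely homotopic in $H$ to $s^{\epsilon_1}, \dots, s^{\epsilon_n}$. It therefore gives a relation
\begin{equation}\label{eq:relation}
\prod_{i=1}^n w_i \, s^{\epsilon_i} \, w_i^{-1} = 1
\end{equation}
in $\pi = \pi_1(H)$, for some $w_1, \dots, w_n \in \pi$.

Let $\gamma_1 = \pi$ and $\gamma_{k+1} = [\pi, \gamma_k]$. If $s \in \gamma_k$, then $s$ is central in $\pi/\gamma_{k+1}$. In this quotient \eqref{eq:relation} reads $s^{\pm 1} = 1$, so $s \in \gamma_{k+1}$. By induction $s$ lies in $\bigcap_k \gamma_k$, which is trivial since $\pi$ is free.

By Dehn's lemma, $s$ bounds a properly embedded disk $\Delta' \subset H$. The sphere $\Delta \cup \Delta'$ meets $S$ exactly in $b(I \times \{1/2\})$. It misses $K_0 \cup K_1$ and crosses the core of $b$ once, so it separates $K_0$ from $K_1$. Thus the band sum is trivial.
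\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose $K = K_0 \#_b K_1$ is special alternating. Take minimal genus Seifert surfaces for $K_0$ and $K_1$ in disjoint balls, push their interiors into $B^4$, and join them by $b$. The result is an orientable surface of genus $g(K_0) + g(K_1)$ bounded by $K$. Together with (c), this gives
\[
g(K) \leq g(B) = \tfrac{1}{2}|\sigma(K)| \leq g_4(K) \leq g(K_0) + g(K_1)
\]
(compare \cite[Section 2]{bm17}). Hence equality holds in Theorem \ref{thm:gabai}, and $K$ has a minimal genus Seifert surface $S_0 \cup b \cup S_1$. Its exterior is a handlebody by Lemma \ref{lem:handlebody}, so the band sum is trivial by Lemma \ref{lem:band}.
\end{proof}

\begin{rmk}
The proof of Lemma \ref{lem:band} needs only that $\pi_1(H)$ is residually nilpotent. Thus $K$ is band prime whenever $g_4(K) = g(K)$ and the exteriors of all its minimal genus Seifert surfaces have residually nilpotent fundamental groups. For free groups this is \cite[Theorem 3.3]{bon25}, which yields Boninger's theorem on positive knots when combined with \cite{oza02,rud93,rud99}. Applied to a fiber surface, Lemma \ref{lem:band} also recovers Kobayashi's result that a fibered band sum with $g(K) = g(K_0) + g(K_1)$ is trivial \cite[Theorem 2]{kob92}.
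\end{rmk}

\begin{rmk}
We have not removed the dependence on Theorem \ref{thm:gabai}. Any proof which did so would also reprove Scharlemann's theorem that a band sum yielding the unknot is trivial \cite{sch85}, since that is the genus zero case of Theorem \ref{thm:main}.
\end{rmk}

\end{document}
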